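\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\rr}{\boldsymbol{\rho}}

\title{The probability that a random monic $p$-adic polynomial of large degree splits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a factor tending to $1$, the probability that a random monic $p$-adic polynomial of degree $n$ splits into linear factors. This proves a sharper form of a conjecture of Buhler, Goldstein, Moews and Rosenberg. We also extend their recursion to splitting over any finite extension, wildly ramified or not, and solve the extended recursion up to a bounded factor.
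\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a complete discrete valuation ring $R$ whose residue field has $q$ elements and characteristic $p$, and let $K$ be its field of fractions. Draw the coefficients of a monic polynomial of degree $n$ independently from Haar measure on $R$, and let $r_n=r_n(q)$ be the probability that the result is a product of linear factors. Our main result, Theorem~\ref{main}, is an asymptotic formula for $r_n$.

Buhler, Goldstein, Moews and Rosenberg \cite{BGMR} showed that $r_n$ is determined by $r_0=r_1=1$ and
\begin{equation}\label{rec}
r_n=\sum_{|b|=n}\ \prod_{1\le i\le q}s_{b_i},\qquad s_n=q^{-\binom{n+1}2}r_n,
\end{equation}
where $b$ runs over $q$-tuples of nonnegative integers and $|b|=\sum b_i$. They deduced that
$$
\log_q r_n=-\frac{n^2}{2(q-1)}-\frac12n\log_qn+O(n).
$$
They conjectured that the last term is, to within $O(1)$, the product of $n$ and a continuous function of $\log_qn$ with period $1$, and they proved this for $q=2$.

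Much has since been learned about exact formulas in fixed degree. Bhargava, Cremona, Fisher and Gajovi\'c \cite{BCFG} found recursions for the probability of having exactly $m$ roots, and Caruso \cite{Caruso} studied the roots lying in a given extension. The density of each tame splitting type is rational in $q$ \cite{DD,Yin} and, for non-monic polynomials, invariant under $q\mapsto1/q$ \cite{GWY}; the last paper also reports a proof for wild types. Sinclair \cite{Sinclair} extended \eqref{rec} to a log-gas at any temperature. We know of no later work that improves the asymptotics of \cite{BGMR}.

\begin{theorem}\label{main}
For each $q$ there are a continuous function $W$ with period $1$, a continuous function $Y\colon\Z_p\to(0,\infty)$ on the $p$-adic integers, and a constant $\eta>0$, such that
$$
r_n=q^{-\frac{n^2}{2(q-1)}}\;n^{-n/2}\,\exp\bigl(nW(\log_qn)\bigr)\,Y(n)\,\bigl(1+O(n^{-\eta})\bigr).
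$$
The function $W$ is nowhere differentiable, and $Y$ is not constant.
\end{theorem}

As $\log Y$ is bounded, the conjecture holds for every $q$. The factor involving $W$ depends on the leading digits of $n$ in base $q$, while $Y(n)$ depends on the trailing digits. Series for the two functions appear in \eqref{star} and \eqref{Y}. The theorem also gives the tail of the distribution of the number of roots, uniformly in the degree.

\begin{corollary}\label{roots}
Put $\phi_l=\sum_{0\le i\le l}\binom qi(-q)^{-i}$. Uniformly for $n\ge m\ge1$, the probability that a random monic polynomial of degree $n$ has exactly $m$ roots in $R$ is
$$
\phi_{n-m}\;q^{-\frac{m^2}{2(q-1)}}\;m^{-m/2}\,\exp\bigl(mW(\log_qm)\bigr)\,Y(m)\,\bigl(1+O(m^{-\eta})\bigr).
$$
\end{corollary}

Now let $L/K$ be a finite extension, and let $r_n^L$ be the probability that a random monic polynomial of degree $n$ over $R$ splits over $L$. Almost all polynomials are separable, so we may replace $L$ by its largest subfield that is Galois over $K$. Assume then that $L/K$ is Galois, with group $\Gamma$ of order $d$. Write $\OO$ for the integers of $L$, $\Pi$ for a uniformizer, and $Q=|\OO/\Pi\OO|$.

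A \emph{ball} of depth $k\ge0$ is a coset $B$ of $\Pi^k\OO$ in $\OO$. Its \emph{children} are the $Q$ balls of depth $k+1$ that it contains. Let $H_B\subseteq\Gamma$ be the stabilizer of $B$, let $h_B$ be its order and $E_B$ its fixed field, and let $\Pi^{D_B}$ generate the different of $L/E_B$. Let $\nu_B(n)$ be the probability that a random monic polynomial of degree $n$ over $\OO\cap E_B$ has all $n$ of its roots in $B$, and set
$$
Z_B(n)=Q^{\left(k\binom{n+1}2+nD_B/2\right)/h_B}\,\nu_B(n).
$$
Thus $r_n^L=\nu_\OO(n)$. Two balls $B,B'$ have the same \emph{type} if $H_B=H_{B'}$ and $B'=\alpha B+\beta$ for some $\alpha,\beta\in E_B$.

\begin{theorem}\label{recL}
There are finitely many types, and $Z_B$ depends only on the type of $B$. For $n\ge0$,
\begin{equation}\label{eqL}
Z_B(n)=\sum_{\nn}\ \prod_C\Bigl(Q^{-\binom{n_C+1}2}Z_C(n_C)^{h_C}\Bigr)^{1/h_B},
\end{equation}
where $C$ runs over the children of $B$, and $\nn=(n_C)$ over the $H_B$-invariant vectors of nonnegative integers with sum $n$. These equations determine all the $Z_B(n)$ from $\nu_B(0)=1$ and the volumes $\nu_B(1)$ of the sets $B\cap E_B$.
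\end{theorem}

For $L=K$ there is one type, and \eqref{eqL} is \eqref{rec}. In general the solution has a periodic term for each order of a subgroup of $\Gamma$.

\begin{theorem}\label{asyL}
There are continuous functions $W_h$ with period $1$, indexed by the orders $h$ of the subgroups of $\Gamma$, such that
$$
\log r_n^L=-\frac{\log Q}{2d(Q-1)}\,n^2-\frac{n\log n}{2d}+\sum_hn^{1/h}\,W_h(\log_{q^d}n)+O(1).
$$
\end{theorem}

The terms with $h>1$ cannot in general be dropped (Example~\ref{quad}). They resemble those in M\"uller's formula for the number of actions of a finite group on $n$ points \cite{Muller}.

Throughout, implied constants may depend on $K$ and $L$, and $c$ denotes a positive constant that may change from line to line. A reader interested only in Theorem~\ref{main} may skip Section~\ref{secrec} and take $L=K$ in Section~\ref{secasy}.

\section{Proof of the recursion}\label{secrec}

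Let $v$ be the valuation with $v(\Pi)=1$, let $\pi$ be a uniformizer of $K$, and put $e=v(\pi)$, so that $Q^e=q^d$. Note that $H_C\subseteq H_B$ whenever $C\subseteq B$.

\begin{lemma}\label{count}\
\begin{enumerate}
\item There are finitely many types.
\item Let $H\subseteq J$ be subgroups of $\Gamma$, and let $N_{H,J}(k)$ be the number of $J$-stable balls of depth $k$ that meet $L^H$. For large $k$, the number $N_{H,J}(k)Q^{-k/|J|}$ depends only on $k$ mod $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $y\in L$ with trace $1$ to $L^J$, and put $k_0=-v(y)$. If the coset $x+\Pi^k\OO$ of $L$ is $J$-stable, then
$$
x-\mathrm{Tr}(yx)=\sum_{\sigma\in J}\sigma(y)(x-\sigma x)\in\Pi^{k-k_0}\OO.
$$
So a translation by $L^J$ moves the coset into $\Pi^{k-k_0}\OO$, and a power of $\pi$ then brings $k$ into $[0,e)$. Hence the $J$-stable cosets form finitely many orbits under the affine group of $L^J$. This gives (1).

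Consider the group of $J$-stable cosets in $L/\Pi^k\OO$ that meet $L^H$. By the above, its quotient by the image of $L^J$ is finite, and multiplication by $\pi$ shows that the order of the quotient depends only on $k$ mod $e$. For $k\ge k_0$ every class in the quotient contains a ball, hence exactly $[L^J\cap\OO:L^J\cap\Pi^k\OO]$ balls. This index is multiplied by $q^{d/|J|}=Q^{e/|J|}$ when $k$ increases by $e$, which gives (2).
\end{proof}

We now compute a Jacobian. This way of finding such volumes is used in \cite{Auel,BCFG,Caruso,Yin}.

\begin{proof}[Proof of Theorem~\ref{recL}]
Let $B$ have depth $k$, and put $E=E_B$, $h=h_B$. The normalized absolute value of $E$ is $Q^{-v(\cdot)/h}$. Moving the roots of a monic polynomial over $E$ by $x\mapsto\alpha x+\beta$ multiplies Haar measure by $Q^{-v(\alpha)\binom{n+1}2/h}$. So $Z_B$ depends only on the type.

A monic $f\in E[x]$ with all its roots in $B$ is uniquely a product $\prod_Cf_C$, where $f_C$ is monic with all its roots in $C$. We have $\sigma f_C=f_{\sigma C}$ for $\sigma\in H_B$. Fix the degrees $n_C$, and choose representatives $C_i$ for the orbits of $H_B$ on the children. Then $f$ corresponds bijectively to the tuple of polynomials $f_{C_i}\in E_{C_i}[x]$.

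Give these tuples coordinates in $E^n$ by means of integral bases of the $E_{C_i}$ over $E$. Over $L$, the map $(f_{C_i})\mapsto f$ has two steps. The first lists all the conjugates $f_C$. It is linear, and the square of its determinant is $\prod_i\mathrm{disc}(E_{C_i}/E)^{n_{C_i}}$. By transitivity of the different,
$$
v(\mathrm{disc}(E_C/E))=[E_C:E](D_B-D_C).
$$
The second step is multiplication, whose Jacobian is, up to sign, the product of the resultants of the pairs $f_C,f_{C'}$. Points of distinct children differ by an element of valuation $k$. The total Jacobian therefore has the constant valuation
\begin{align*}
\iota&=k\sum_{\{C,C'\}}n_Cn_{C'}+\frac12\sum_Cn_C(D_B-D_C)\\
&=k\binom{n+1}2+\frac{nD_B}2-\sum_C\Bigl(k\binom{n_C+1}2+\frac{n_CD_C}2\Bigr).
\end{align*}
By the change of variables formula, $\nn$ contributes $Q^{-\iota/h}\prod_C\nu_C(n_C)^{h_C/h}$ to $\nu_B(n)$. This is \eqref{eqL}.

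Finally, let $n\ge2$. Equation \eqref{eqL} expresses $Z_B(n)$ as $Q^{-\binom{n+1}2/h}\sum Z_C(n)$, summed over the $H_B$-stable children, plus terms involving only smaller degrees. By Lemma~\ref{count}, $B$ contains $O(Q^{j/h})$ balls of depth $k+j$ that are $H_B$-stable. Since $\binom{n+1}2>1$, iteration shows that this finite linear system has only one solution.
\end{proof}

\section{Generating functions}

Put $F(t)=\sum r_nt^n$ and $G(t)=\sum s_nt^n$, so that \eqref{rec} reads $F=G^q$. Among the open questions in the arXiv version of \cite{BGMR} is whether all zeros of $G$ are real and negative.

\begin{theorem}\label{zeros}
The zeros of the entire function $G$ are real, negative and simple. Moreover $r_{n+1}r_{n-1}\le r_n^2$ for all $n\ge1$.
\end{theorem}

\begin{proof}
We use a theorem of Laguerre (see \cite{PS}): if a real polynomial $\sum a_nt^n$ has only real zeros, then so does $\sum\exp(-\tau n^2)a_nt^n$ for every $\tau\ge0$.

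Start with $G_0=1+t/q$. Put $F_m=G_m^q$, and obtain $G_{m+1}$ by multiplying the coefficient of $t^n$ in $F_m$ by $q^{-\binom{n+1}2}$. By Laguerre's theorem each $F_m=1+t+\cdots$ has only negative real zeros, and hence $|F_m(t)|\le\exp|t|$. For $n\ge2$, the coefficient of $t^n$ in $F_{m+1}$ is $q^{1-\binom{n+1}2}$ times that in $F_m$, plus a fixed polynomial in the lower coefficients of $F_m$. By induction on $n$ it converges to $r_n$. So $F_m\to F$ locally uniformly, and $F$ and $G$ have only negative real zeros by Hurwitz's theorem. Newton's inequalities for $F_m$ give the last assertion.

Likewise $\sum\exp(-\tau n^2)r_nt^n$ has only real zeros for each $\tau\ge0$. Let $u(x,\tau)$ be its value at $t=-\exp x$; then $u_\tau=-u_{xx}$. A zero of $G$ of order $m\ge2$ gives a real zero $x_0$ of $u(\cdot,\tau_0)$ of order $m$, where $\tau_0=\frac12\log q$. By Taylor's formula, $\epsilon^{-m}u(x_0+\epsilon y,\tau_0-\epsilon^2)$ tends, as $\epsilon\to0$, to a nonzero multiple of $\sum_iy^{m-2i}/(i!\,(m-2i)!)$. This polynomial has a nonreal zero, and Hurwitz's theorem gives a contradiction.
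\end{proof}

\section{Asymptotics}\label{secasy}

Our plan is to show that the sums \eqref{rec} and \eqref{eqL} are dominated by terms within a bounded distance of the equidistributed one. This requires control of the ratios $r_{n+1}r_{n-1}/r_n^2$, as in the treatment of $q=2$ in \cite{BGMR}. Theorem~\ref{zeros} bounds them above. In this section we bound them, and their analogues for $L$, below. Put
$$
\lambda=\log Q,\qquad a=\frac{\lambda}{2(Q-1)}.
$$

\subsection{A tree recursion}
Call a ball $B$ \emph{centered} if it meets $E_B$, and \emph{free} if $h_B=1$. A free ball is centered and has $Z_B(n)=r_n(Q)$. If $B$ is centered then $Z_B(n)>0$ for all $n$, since the polynomials with $n$ distinct roots in $B\cap E_B$ form a nonempty open set. We then put
$$
\psi_B(n)=h_B\log Z_B(n)+an^2.
$$

Let $B$ be centered of depth $k$, let $h=h_B$, and let $j\ge1$. Let $\PP=\PP_j(B)$ consist of the maximal members of the family of centered balls in $B$ of depth at least $k+j$. All small balls about a given point are centered, so $\PP$ is a finite partition of $B$ by compactness. An affine map between balls of the same type preserves the types of their sub-balls, and so matches up these partitions. We note two facts.

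1. At least $cQ^{j/h}$ members of $\PP$ meet $E_B$. They have depth $k+j$ and stabilizer $H_B$. Indeed, their number is $[E_B\cap\Pi^k\OO:E_B\cap\Pi^{k+j}\OO]$.

2. Only $O(Q^{j/2})$ members of $\PP$ are not free. Indeed, by Lemma~\ref{count}, $B$ contains $O(Q^{j/2})$ non-free balls of depth $k+j$, and each contains boundedly many members, as there are finitely many types.

Below, $C$ runs over $\PP$, and $A$ runs over the proper sub-balls of $B$ that contain a member of $\PP$. For a vector $\nn=(n_C)$ put $n_A=\sum_{C\subseteq A}n_C$. Iterating \eqref{eqL} gives
$$
Z_B(n)=\sum_{|\nn|=n}w(\nn),\qquad
w(\nn)=\prod_AQ^{-\binom{n_A+1}2/h}\prod_CZ_C(n_C)^{h_C/h}.
$$
Here and later $\nn$ is $H_B$-invariant with nonnegative integer entries. We regard $w(\nn)/Z_B(n)$ as a probability distribution on the vectors of sum $n$.

Let $\rho_A$ be the ratio of the volumes of $A$ and $B$, let $\rr=(\rho_C)$, and write $\uu=\nn-n\rr$. The quadratic form $\mathcal E(\nn)=\frac\lambda2\sum n_A^2+a\sum n_C^2$ pairs $\nn$ with $\rr$ to give $an$, because $\sum_{A\supseteq C}\rho_A=(1-\rho_C)/(Q-1)$. Therefore $\mathcal E(\nn)=an^2+\mathcal E(\uu)$, and
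\begin{equation}\label{weight}
h\log w(\nn)=-an^2-\mathcal E(\uu)-\frac\lambda2\sum_An_A+\sum_C\psi_C(n_C).
\end{equation}

\subsection{The balanced term}
Define a vector $\nn^0$ of sum $n$ by taking $\lfloor n\rho_C\rfloor$ in each coordinate and adding the remainder to one member that meets $E_B$. For fixed $j$ it has $\uu=O(1)$. We write $\|\cdot\|$ for the Euclidean norm.

\begin{lemma}\label{crude}
For fixed $B$ and $j$, the probability that $\|\uu\|\le n^{2/3}$ tends to $1$ as $n\to\infty$.
\end{lemma}

\begin{proof}
First take $j=1$. Let $M_n$ be the maximum of $\psi_C(i)/i$ over all centered balls $C$ and $1\le i\le n$. Summing \eqref{weight} gives $\psi_B(n)\le nM_n-\lambda n/2+O(1)$, so $M_n$ is eventually constant. The term $\nn^0$ alone gives $\psi_B(n)\ge\sum\psi_C(n_C^0)-O(n)$, and $n_C^0\le2n/3$ for large $n$. By induction, $\psi_B(n)\ge-O(n\log n)$.

For any $j$, equation \eqref{weight} now gives $w(\nn)/Z_B(n)\le\exp(-c\|\uu\|^2+O(n\log n))$. The number of terms is polynomial in $n$, and the lemma follows.
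\end{proof}

\subsection{Consecutive ratios}
Put $\kappa_B(n)=Z_B(n+1)Z_B(n-1)/Z_B(n)^2$.

\begin{lemma}\label{ratio}
There is a $c_0>0$ with $\kappa_B(n)\ge c_0$ for all centered $B$ and all $n\ge1$.
\end{lemma}

\begin{proof}
Let $C_1,\dots,C_m$ be the members of $\PP_j(B)$ that meet $E_B$, and let $\ee_1,\dots,\ee_m$ be the corresponding unit vectors. By Fact~1 we may fix $j$ with $m^2\ge16Q^{j/h}$. Extend $w$ by zero to vectors with a negative entry, and put
$$
\alpha_i=\frac{w(\nn+\ee_i)}{w(\nn)},\qquad
\beta_i=\frac{w(\nn-\ee_i)}{w(\nn)},\qquad
X(\nn)=\sum_{i\ne l}\frac{w(\nn+\ee_i-\ee_l)}{w(\nn)}.
$$
Let $\alpha=\sum\alpha_i$ and $\beta=\sum\beta_i$. Since translations are injective, $\EE X\le m^2$.

If $|\nn'|=n+1$ and $\nn=\nn'-\ee_i$ is nonnegative, then
$$
w(\nn)(1+X(\nn))\ge\sum_lw(\nn'-\ee_l).
$$
So the numbers $1/(1+X(\nn'-\ee_i))$, for such $i$, have sum at most $1$. Multiplying by $w(\nn')$ and summing over $\nn'$, we get $Z_B(n+1)/Z_B(n)\ge\EE[\alpha/(1+X)]$. The same argument with signs reversed gives $Z_B(n-1)/Z_B(n)\ge\EE[\beta/(1+X)]$. By Cauchy--Schwarz,
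\begin{equation}\label{cs}
\sqrt{\kappa_B(n)}\ge\EE\,\frac{\sqrt{\alpha\beta}}{1+X}.
\end{equation}

Let $\mu_n$ be the minimum of $\kappa_C(i)$ over centered $C$ and $1\le i<n$. For large $n$, Lemma~\ref{crude} and Markov's inequality show that, with probability at least $1/2$, we have $X\le4m^2$ and $1\le n_{C_i}<n$ for all $i$. On this event the definition of $w$ gives
$$
\alpha_i\beta_i=Q^{-j/h}\kappa_{C_i}(n_{C_i}),\qquad X\le Q^{j/h}\alpha\beta.
$$
In particular $\alpha\beta\ge m^2Q^{-j/h}\mu_n\ge16\mu_n$. So the integrand in \eqref{cs} is at least $2\sqrt{\mu_n}$ if $X\le1$, and at least $Q^{-j/(2h)}/(1+4m^2)$ if $X>1$. Hence $\kappa_B(n)\ge\min(\mu_n,c)$. There are finitely many types, so $\mu_{n+1}\ge\min(\mu_n,c)$ for all large $n$.
\end{proof}

\section{The third term}

In this section and the next, $L=K$ and $Q=q$. Let $\mathcal S$ be the set of positive sequences $(z_j)_{j\in\Z}$ with
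$$
c_0\le z_{j+1}z_{j-1}/z_j^2\le1\qquad\text{for all }j.
$$
Set $r_j=1$ for $j<0$. Then $r\in\mathcal S$, by Theorem~\ref{zeros} and Lemma~\ref{ratio}. For $z\in\mathcal S$ and $n\in\Z$, put
$$
Tz(n)=\sum_{b\in\Z^q,\ |b|=n}\ \prod_iq^{-\binom{b_i+1}2}z_{b_i}.
$$
Let $P_n^z(b)$ be the summand divided by $Tz(n)$, and let $\Delta(b)=\sum_i(b_i-|b|/q)^2$.

\begin{lemma}\label{gauss}
Let $\Phi$ be the piecewise linear interpolation of $\log z$. Uniformly in $z\in\mathcal S$ and $n$,
\begin{gather*}
\log Tz(n)=q\Phi(n/q)-\tfrac\lambda2(n^2/q+n)+O(1),\\
\tfrac\lambda2\Delta(b)-O(1)\le-\log P_n^z(b)\le O(1+\Delta(b)).
\end{gather*}
\end{lemma}

\begin{proof}
We have $2\sum\binom{b_i+1}2=n^2/q+n+\Delta(b)$. The function $\Phi$ is concave, and its slope drops by a bounded amount at each integer, so
$$
0\le q\Phi(n/q)-\sum\Phi(b_i)\le O(1+\Delta(b)).
$$
Finally, $\sum_bq^{-\Delta(b)/2}$ is bounded, and some $b$ has $\Delta(b)\le q$.
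\end{proof}

For $n\ge0$, a tuple with a negative entry has $\Delta(b)\ge n^2/q^2$. So \eqref{rec} gives
\begin{equation}\label{fixed}
\log Tr(n)=\log r_n+O(\exp(-cn^2))\qquad(n\ge0).
\end{equation}

Now take $z=r$, and for $x\ge0$ put $\Omega(x)=\Phi(x)+ax^2+\frac12x\log x$ and
$$
\theta(x)=\Omega(qx)-q\Omega(x)=\Phi(qx)-q\Phi(x)+\tfrac\lambda2q(x^2+x).
$$
By Lemma~\ref{gauss} and \eqref{fixed}, $\theta$ is bounded at the points $n/q$. Between them it has a fixed second derivative, so it is bounded everywhere. As observed in \cite{BGMR}, a bounded error in the recursion leads to a periodic term. Indeed,
\begin{equation}\label{star}
\Omega^*(x)=\lim_{k\to\infty}q^{-k}\Omega(q^kx)=\Omega(x)+\sum_{k\ge0}q^{-k-1}\theta(q^kx)
\end{equation}
is continuous and satisfies $\Omega^*(qx)=q\Omega^*(x)$. So $\Omega^*(x)=xW(\log_qx)$, with $W$ continuous of period $1$, and
\begin{equation}\label{third}
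\log r_n=-an^2-\tfrac12n\log n+nW(\log_qn)-\sum_{k\ge0}q^{-k-1}\theta(q^kn).
\end{equation}
The last sum is bounded, which proves the conjecture of \cite{BGMR}.

\begin{lemma}\label{rough}
The function $W$ is nowhere differentiable.
\end{lemma}

\begin{proof}
The numbers $y_n=\exp(\Omega(n)-\Omega^*(n))$ lie between two positive constants. In terms of them, \eqref{rec} reads
\begin{gather*}
y_n=\sum_{|b|=n}\exp\bigl(-aq\Delta(b)+\epsilon(b)\bigr)\prod_iy_{b_i},\\
\epsilon(b)=\sum_i\Omega^*(b_i)-\Omega^*(n)-\frac12\sum_ib_i\log\frac{qb_i}n.
\end{gather*}
Suppose that $\Omega^*$ has derivative $\mu$ at $x_0>0$. For bounded $u$ we then have $\Omega^*(q^kx_0+u)=q^k\Omega^*(x_0)+\mu u+o(1)$ as $k\to\infty$. So $\epsilon(b)\to0$ if all the $b_i$ are $q^kx_0+O(1)$.

Put $t_k=\lfloor q^kx_0\rfloor$. Pass to a subsequence of $k$ along which $y_{q^jt_k+n}$ has a limit $y_n^{(j)}$ for every $j\ge0$ and $n\in\Z$. Lemma~\ref{gauss} justifies dominated convergence, and we get
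$$
y_n^{(j+1)}=\sum_{b\in\Z^q,\ |b|=n}\exp(-aq\Delta(b))\prod_iy_{b_i}^{(j)}.
$$
Put $f_j(x)=\sum_ny_n^{(j)}\exp(-aq(n-x)^2)$. Then
$$
f_j(x)^q=\sum_ny_n^{(j+1)}\exp(-a(n-qx)^2)=\sqrt q\,(f_{j+1}*g)(qx),
$$
where $g$ is the centered normal density of variance $(q-1)/(2aq)$. Hence, on the real line, $(\sup f_j/\inf f_j)^q\le\sup f_{j+1}/\inf f_{j+1}$. These ratios are bounded independently of $j$, so $f_0$ is constant. This is impossible, since $\exp(aqx^2)f_0(x)$ is an entire function with a nonzero imaginary period.
\end{proof}

\section{The fourth term}

Put $\kappa_n=r_{n+1}r_{n-1}/r_n^2$. We will show that $\kappa_n$ is nearly determined by the last few digits of $n$. The reason is that the derivative of $T$ acts on logarithmic increments by a Markov kernel, namely
$$
\Lambda^z(n,j)=q\bigl(P_n^z(b_1\ge j)-P_{n-1}^z(b_1\ge j)\bigr).
$$
That $\Lambda^z\ge0$ is a case of Efron's monotonicity theorem \cite{Efron}. We need a quantitative version.

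\begin{lemma}\label{kernel}
Uniformly in $z\in\mathcal S$ and $n$, we have $\sum_j\Lambda^z(n,j)=1$ and
$$
0\le\Lambda^z(n,j)\le O\bigl(\exp(-c(j-n/q)^2)\bigr).
$$
Moreover $\Lambda^z(n,j)$ is bounded away from $0$ when $j-n/q$ is bounded.
\end{lemma}

\begin{proof}
The sum is $1$ because $b_1$ has mean $n/q$ under $P_n^z$. The upper bound, for $|\Lambda^z|$, follows from Lemma~\ref{gauss}. Together these give $\max_j\Lambda^z(n,j)\ge c$.

Put $\sigma_j=q^{-\binom{j+1}2}z_j$, and let $\tau$ be the convolution of $q-1$ copies of $\sigma$. Convolution preserves log-concavity, so $\tau$ is log-concave. Since $P_n^z(b_1=j)$ is proportional to $\sigma_j\tau_{n-j}$, the ratio $P_n^z(b_1=j)/P_{n-1}^z(b_1=j)$ is nondecreasing in $j$. Put $x_j=P_{n-1}^z(b_1<j)$. The segment from $(x_j,\Lambda^z(n,j))$ to $(x_{j+1},\Lambda^z(n,j+1))$ has slope $q$ times one minus this ratio. So these points lie on the graph of a concave function on $[0,1]$ that vanishes at both ends. Therefore $\Lambda^z(n,j)\ge c\min(x_j,1-x_j)$, and Lemma~\ref{gauss} finishes the proof.
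\end{proof}

\begin{lemma}\label{digits}
There are a continuous function $\kappa^*\colon\Z_p\to[c_0,1]$ and an $\eta>0$ such that $\kappa_n=\kappa^*(n)+O(n^{-\eta})$.
\end{lemma}

\begin{proof}
For an integer $t\ge0$ put $g_t(j)=\log(r_{j+t}/r_{j+t-1})-\log(r_j/r_{j-1})$. Then
\begin{equation}\label{incr}
g_t(j+1)-g_t(j)=\log\kappa_{j+t}-\log\kappa_j,
\end{equation}
so the $g_t$ are uniformly Lipschitz. For $0\le s\le1$, the sequence $z_j(s)=r_j^{1-s}r_{j+t}^s$ lies in $\mathcal S$. The derivative of $\log Tz(s)(n)$ in $s$ is $q$ times the mean of $\log(r_{b_1+t}/r_{b_1})$ under $P_n^{z(s)}$. Summing by parts, we find
$$
\frac d{ds}\log\frac{Tz(s)(n)}{Tz(s)(n-1)}=\sum_j\Lambda^{z(s)}(n,j)\,g_t(j).
$$
Also $Tz(1)(n)=q^{tn+q\binom{t+1}2}Tr(n+qt)$. Integrating over $s$ and using \eqref{fixed} gives, for $n\ge1$ and uniformly in $t$,
\begin{equation}\label{markov}
g_{qt}(n)+\lambda t=\EE\,g_t(J)+O(\exp(-cn^2)),
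\end{equation}
where the random integer $J$ has law $\int_0^1\Lambda^{z(s)}(n,\cdot)\,ds$.

We show that this averaging contracts, using a metric like that in Hairer and Mattingly's proof of Harris' theorem \cite{HM}. Let $J,J'$ correspond to $n\ne n'$, and put $y=|n-n'|$. By Lemma~\ref{kernel} there is a constant $c_1>0$ with $\EE|J-J'|\le y/2+c_1$ under any coupling. If $y\le4c_1$, both laws give mass at least some fixed $\epsilon>0$ to $\lfloor n/q\rfloor$, and we couple them so that $\pr(J=J')\ge\epsilon$. Put $M=2c_1/\epsilon$. Then
$$
M\,\pr(J\ne J')+\EE|J-J'|\le
\begin{cases}(1-\epsilon/2)M+y/2,&y\le4c_1,\\ M+3y/4,&y>4c_1.\end{cases}
$$
In both cases this is at most $\gamma(M+y)$ for a constant $\gamma<1$.

Let $N_k$ be the supremum of $|g_t(i)-g_t(j)|/(M+|i-j|)$ over $i,j\ge(2q)^k$ and $t$ divisible by $q^k$. If $n,n'\ge(2q)^{k+1}$, the event $\min(J,J')<(2q)^k$ has probability $O(4^{-k})$ by Lemma~\ref{kernel}. By the Lipschitz bound and Cauchy--Schwarz, it contributes $O(2^{-k}(1+y))$ to $\EE|g_t(J)-g_t(J')|$. So \eqref{markov} gives
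$$
N_{k+1}\le\gamma N_k+O(2^{-k}),
$$
and $N_k=O(\gamma_1^k)$ for some $\gamma_1<1$. By \eqref{incr}, $\kappa_n-\kappa_{n'}=O(\gamma_1^k)$ whenever $n,n'\ge(2q)^k$ and $n\equiv n'\pmod{q^k}$. Thus $\kappa_n$ has a limit $\kappa^*(\xi)$ as $n$ tends to infinity in the reals and to $\xi$ in $\Z_p$, and this limit has the stated properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $z\in\mathcal S$ put $y_j=\log(z_{j+1}z_{j-1}/z_j^2)$. If $|b|=0$, then $\sum_i\log(z_{b_i}/z_0)=\sum_jm_j(b)y_j$, where
$$
m_j(b)=\sum_i\max(b_i-j,0)\quad(j\ge0),\qquad
m_j(b)=\sum_i\max(j-b_i,0)\quad(j<0).
$$
So $\log(Tz(0)/z_0^q)$ is a function $\Theta(y)$ of $y=(y_j)$. Its derivative in $y_j$ is the mean $\EE m_j$ under $P_0^z$, which is $O(\exp(-cj^2))$ by Lemma~\ref{gauss}. Hence
$$
\theta^*(\xi)=\Theta\bigl((\log\kappa^*(\xi+j))_j\bigr)
$$
is continuous on $\Z_p$. For positive integers $n$ we have $\theta(n)=\log(r_{qn}/s_n^q)$. Taking $z_j=r_{n+j}$ and using \eqref{fixed} and Lemma~\ref{digits}, we get $\theta(n)=\theta^*(n)+O(n^{-\eta})$. The asymptotic formula now follows from \eqref{third}, with
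\begin{equation}\label{Y}
\log Y(\xi)=-\sum_{k\ge0}q^{-k-1}\theta^*(q^k\xi).
\end{equation}

In view of Lemma~\ref{rough}, it remains to show that $Y$ is not constant. We first claim that, for every $z\in\mathcal S$,
\begin{equation}\label{dom}
\EE m_0>\sum_{j\ne0}\EE m_j.
\end{equation}
As $m_0=\frac12\sum|b_i|$ and $\sum_jm_j=\frac12\sum b_i^2$, the claim is that $\EE(2|b_1|-b_1^2)>0$. Put $x_j=P_0^z(b_1=j)$, which is proportional to $\sigma_j\tau_{-j}$ in the notation of Lemma~\ref{kernel}. Then $x_{j+1}x_{j-1}\le x_j^2/3$; for $q=2$ this uses $\tau=\sigma$. So on one side of $0$ we have $x_j\le3^{-j^2/2}x_0$. Since $b_1$ has mean $0$, it follows that $x_{\pm1}\le x_0\sum_{j\ge1}j3^{-j^2/2}<x_0$. Therefore $x_{\pm j}\le3^{-\binom j2}x_{\pm1}$ for $j\ge1$. The claim follows from $\sum_{j\ge3}j(j-2)3^{-\binom j2}<1$.

Suppose that $Y$ is constant. Then so is $\theta^*(\xi)=\log Y(q\xi)-q\log Y(\xi)$. Choose $\xi$ to maximize $|\log\kappa^*(\xi+1)-\log\kappa^*(\xi)|$, and apply the mean value theorem for $\Theta$ to $\theta^*(\xi+1)-\theta^*(\xi)=0$. By \eqref{dom} the maximum is $0$, so $\kappa^*$ is a constant $\kappa$. As $n\to\infty$, the sequences $(r_{n+j})_j$, divided by suitable geometric progressions, then converge to $(\kappa^{j^2/2})_j$. Passing to the limit in \eqref{rec}, with Lemma~\ref{gauss} for domination, gives
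$$
\Bigl(\sum_{j\in\Z}(\kappa/q)^{j^2/2}t^j\Bigr)^q=\alpha\sum_{j\in\Z}\kappa^{j^2/2}(\beta t)^j
$$
for some $\alpha,\beta>0$. The left side converges for all $t\ne0$, so $\kappa<1$. By Jacobi's triple product identity the right side has a simple zero, which a $q$th power cannot have.
\end{proof}

\section{Extension fields}

We return to a general $L$ and the notation of Section~\ref{secasy}. Put $\psi_0(n)=\log r_n(Q)+an^2$, and $\delta_B=\psi_B-\psi_0$ for centered $B$. Thus $\delta_B=0$ if $B$ is free. By Theorem~\ref{zeros} and Lemma~\ref{ratio}, the second differences of $\psi_0$ are bounded, and those of $\delta_B$ are bounded below. Equation \eqref{weight} gives
\begin{equation}\label{delta}
\exp(\delta_B(n)/h)=\sum_{|\nn|=n}\exp(V(\nn)/h),\qquad V(\nn)=-U(\nn)+\sum_C\delta_C(n_C),
\end{equation}
where
$$
U(\nn)=\psi_0(n)+\mathcal E(\uu)+\frac\lambda2\sum_An_A-\sum_C\psi_0(n_C).
$$
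Choose a positive integer $N$, depending on $\PP_j(B)$, such that $N\rr$ is integral. In the next two lemmas, only the constants in $O_j(\cdot)$ may depend on $j$.

\begin{lemma}\label{cost}\
\begin{enumerate}
\item $U(\nn)=O_j(1+\|\uu\|^2)$.
\item $U(\nn)\ge\frac\lambda2\|\uu\|^2-O_j(1)$.
\item $U(\nn+N\rr)-U(\nn)=O(NQ^{-j/2}\|\uu\|)+O_j(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A'$ run over the parents of the balls $A$. By telescoping,
$$
U(\nn)=\sum_{A'}\Bigl(\log r_{n_{A'}}(Q)-\sum_{A\text{ a child of }A'}\log s_{n_A}(Q)\Bigr).
$$
Apply Lemma~\ref{gauss} and \eqref{fixed}, with $Q$ for $q$, to each summand. If $u_A=n_A-n\rho_A$, the values of $\Delta$ that occur add up to $\sum_Au_A^2-Q^{-1}\sum_{A'}u_{A'}^2$. This is $O_j(\|\uu\|^2)$, and it is at least $\|\uu\|^2$ because $u_B=0$. We get (1) and (2).

Adding $N\rr$ does not change $\uu$. So the difference in (3) is a function of $n$ minus $\sum_C(\psi_0(n_C+N\rho_C)-\psi_0(n_C))$. It therefore differs from its value at $\nn^0$ by $O(N\sum\rho_C|n_C-n_C^0|)$. Its value at $\nn^0$ is $O_j(1)$ by (1). Since $\|\rr\|\le Q^{-j/2}$, we get (3).
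\end{proof}

\begin{lemma}\label{lip}
The differences $\delta_B(n+1)-\delta_B(n)$ are bounded.
\end{lemma}

\begin{proof}
Let $M=M_n$ be the maximum of $|\delta_C(i+1)-\delta_C(i)|$ over centered $C$ and $0\le i<n$. Let $m=O(Q^{j/2})$ be the number of non-free members of $\PP_j(B)$. Take $n$ large in terms of $j$, and consider \eqref{delta} at each of the three degrees $n-N$, $n$ and $n+N$. A vector with $\|\uu\|\le n^{3/4}$ has all its entries in $[N,n]$. By Lemma~\ref{cost} it satisfies
$$
V(\nn)-V(\nn^0)\le-\tfrac\lambda2\|\uu\|^2+M\sqrt m\,\|\nn-\nn^0\|+O_j(1),
$$
where $\nn^0$ is the balanced vector with the same sum.

Put $t=t_0+8M\sqrt m/\lambda$, with $t_0$ large in terms of $j$ alone. If $\|\uu\|\ge t$, then $\|\nn-\nn^0\|\le2\|\uu\|$, and the right side above is at most $-\frac\lambda4\|\uu\|^2+O_j(1)$. Together with Lemma~\ref{crude}, this shows that the terms with $\|\uu\|\le\min(t,n^{3/4})$ make up at least half of each of the three sums.

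Translation by $N\rr$ matches these terms bijectively. By Lemma~\ref{cost}(3), it changes $V$ by at most
$$
O(NQ^{-j/2}t)+mNQ^{-j}M+O_j(1)=O(Q^{-j/4})NM+O_j(1).
$$
Fix $j$ so large that this is at most $NM/2+O_j(1)$. Then
$$
|\delta_B(n\pm N)-\delta_B(n)|\le NM/2+O_j(1).
$$
Since the second differences of $\delta_B$ are bounded below,
$$
\frac{\delta_B(n)-\delta_B(n-N)}N-O_j(1)\le\delta_B(n+1)-\delta_B(n)\le\frac{\delta_B(n+N)-\delta_B(n)}N+O_j(1).
$$
So $M_{n+1}\le\max(M_n,\,M_n/2+O_j(1))$ for large $n$, and $M_n$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{asyL}]
Extend $\delta_B$ to $[0,\infty)$ by setting it equal to $0$ on $[0,1/2]$ and interpolating linearly. It is Lipschitz by Lemma~\ref{lip}. So \eqref{delta} and Lemma~\ref{cost}, with $j=1$, show that
$$
\omega_B(x)=\delta_B(x)-\sum_{C\in\PP_1(B)}\delta_C(\rho_Cx)
$$
is bounded. It is also continuous, and it vanishes on $[0,1/2]$. The type of a centered ball is determined by its stabilizer $H$ and its depth $k$ mod $e$. We may therefore write $\omega_B=\omega_{H,k}$, with period $e$ in $k\in\Z$; we put $\omega_{H,k}=0$ if there is no such type.

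Each centered ball other than $\OO$ lies in $\PP_1(B)$ for exactly one centered $B$. Telescoping gives
$$
\delta_\OO(x)=\sum_{H\ne1}\ \sum_{k\ge0}N_H(k)\,\omega_{H,k}(Q^{-k}x),
$$
where $N_H(k)$ counts the centered balls of depth $k$ with stabilizer $H$. By M\"obius inversion over the subgroups $J\supseteq H$ and Lemma~\ref{count}, we have $N_H(k)=\sum_Jc_{H,J}(k)Q^{k/|J|}$ for large $k$, where each $c_{H,J}$ has period $e$. Hence
$$
\delta_\OO(x)=\sum_{1\ne H\subseteq J}\ \sum_{k\in\Z}c_{H,J}(k)\,Q^{k/|J|}\,\omega_{H,k}(Q^{-k}x)+O(1).
$$
Each inner sum converges locally uniformly, and is multiplied by $Q^{e/|J|}$ when $x$ is multiplied by $Q^e=q^d$. It is thus $x^{1/|J|}$ times a continuous function of $\log_{q^d}x$ with period $1$. Finally,
$$
d\log r_n^L=\log r_n(Q)-\tfrac\lambda2D_\OO\,n+\delta_\OO(n),
$$
and \eqref{third}, with $Q$ for $q$, supplies the remaining terms.
\end{proof}

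\begin{example}\label{quad}
Let $L/K$ be unramified and quadratic. We show that $W_2\ne0$ for large $q$. The ball $\OO$ has $q$ children of its own type, and the others are free. Keep only the constant vector in \eqref{delta}. By Theorem~\ref{zeros}, its value of $U$ is at most $Q\log\sum_{i\in\Z}Q^{-i^2/2}\le2q^2/(q-1)$. Thus, with $\gamma=2q^2/(q-1)^2$,
$$
\delta_\OO(q^2n)-\gamma\ge q\,(\delta_\OO(n)-\gamma).
$$
As $q\to\infty$, the reduction of a random sextic is squarefree with probability tending to $1$, and its factorization pattern tends in law to the cycle type of a random permutation. There are $76$ permutations of six letters with square $1$. So $r_6^L\to76/720$ and $r_6(Q)\to1/720$, whence $\delta_\OO(6)\to\log(76^2/720)>2$. For large $q$ it follows that $\delta_\OO(n)\ge c\sqrt n$ along $n=6q^{2k}$.
\end{example}

\section{The number of roots}

\begin{proof}[Proof of Corollary~\ref{roots}]
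Outside a null set, a polynomial with exactly $m$ roots in $R$ is uniquely a product $fg$ of monic polynomials, where $f$ splits and has degree $m$, and $g$ has no root in $R$. The Jacobian of multiplication is the resultant. So the probability we want is the integral of $|\mathrm{Res}(f,g)|$ over such pairs.

By inclusion and exclusion, the reduction of $g$ has no root with probability $\phi_{n-m}$. For these $g$ the resultant is a unit, and they contribute $\phi_{n-m}r_m$. For any other $g$, we have $|\mathrm{Res}(f,g)|\le q^{-\min b_i}$, where $b_i$ counts the roots of $f$ in the $i$th residue class. The split $f$ with a given $b$ have measure $\prod s_{b_i}$. So by Lemma~\ref{gauss} the probability is
$$
r_m\bigl(\phi_{n-m}+O(q^{-m/q})\bigr).
$$
If $n-m=1$, both the probability and $\phi_1$ vanish. The other $\phi_l$ are positive and take finitely many values. Now apply Theorem~\ref{main}.
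\end{proof}

\section{Open questions}

{\bf 1. The bounded term for extensions.} For $L\ne K$ we have not identified the $O(1)$ in Theorem~\ref{asyL}. The proof of Lemma~\ref{kernel} uses log-concavity, which we do not have for the $Z_B$. For which $L$ is this term, up to $o(1)$, a continuous function of $n$ in the profinite topology?

{\bf 2. The error term.} What is the supremum of the admissible $\eta$ in Theorem~\ref{main}?

\end{document}
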